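\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{Combinatorial Auctions with Budgets: Uniqueness and the Frontier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\small
{\em ``$\ldots$ when you have eliminated the impossible, whatever remains, however improbable, must be the truth.''}

\hfill --- Arthur Conan Doyle, The Sign of the Four (1890)
\end{quote}

\begin{abstract}
Fiat, Leonardi, Saia and Sankowski gave a truthful, Pareto-optimal auction for single-valued agents with public budgets and public sets of interest. Later work extended it to polymatroids. We turn these existence theorems into characterizations. For any number of agents and any integer polymatroid, clinching is, ties aside, the {\em only} truthful, individually rational and Pareto-optimal auction without positive transfers. Uniqueness was previously known for two agents and identical items. We also show that a discrete environment has such an auction in every combination with a single-valued market {\em if and only if} it is an integer polymatroid.

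For divisible goods we prove uniqueness in every packing polytope, and we give a new auction that works beyond polymatroids. If agents weigh the items they want by public factors in $[1,\beta]$, then an auction always exists for two agents exactly when $\beta\le e^{1/e}$, and for three or more exactly when $\beta=1$. Finally, randomization does not allow budgets to be private, unlike in the case of identical items.
\end{abstract}

\section{Introduction}

Advertisers have budgets, and they are not all interested in the same ads. An auctioneer who wants truthful bids and a Pareto-optimal outcome faces two questions:
\begin{enumerate}
\item In which markets can this be achieved?
\item When it can be, is there any choice of auction?
\end{enumerate}

Dobzinski, Lavi and Nisan~\cite{DLN} treated identical items. They showed that an adaptive form of Ausubel's clinching auction~\cite{Aus} works when budgets are public. They also proved that it is the only solution for {\em two} agents with generic budgets. This theorem is sometimes quoted without the restriction to two agents, but we know of no earlier proof for three.

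Fiat, Leonardi, Saia and Sankowski~\cite{FLSS} extended the auction to agents with different sets of interest, and Colini-Baldeschi et al.~\cite{CHLS} to sponsored search. Goel, Mirrokni and Paes Leme~\cite{GMP} covered divisible goods under any polymatroid constraint, and Hirai and Sato~\cite{HS} covered indivisible goods under any integer polymatroid constraint.

Beyond polymatroids the picture consists of special cases. Goel et al.\ ask which polyhedral environments admit such an auction. They give one when a single agent has a budget, and exhibit a polytope with two agents for which there is none. D\"utting, Henzinger and Starnberger~\cite{DHS} prove an impossibility result for indivisible items of different qualities. Le~\cite{Le} obtains existence and uniqueness for single-minded agents. As for private budgets, Bhattacharya et al.~\cite{BCMX} handle them by randomization when items are identical. The corresponding question for sets of interest is marked as open in~\cite[Table~1]{DHS}.

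We work in the following {\bf general model}:
\begin{itemize}
\item Each agent $i\in N=\{1,\dots,n\}$ has a public budget $b_i>0$ and a private value $v_i>0$ per unit.
\item A public {\em environment} $X$ lists the feasible vectors of quantities. It is a finite down-closed subset of $\Z_+^n$ (indivisible goods) or a down-closed polytope in $\R^n_+$ (divisible goods).
\item An outcome is a pair $(x,\pi)$ with $x\in X$ and payments $\pi\le b$. Agent $i$ has utility $u_i=v_ix_i-\pi_i$ and remaining budget $r_i=b_i-\pi_i$. The auctioneer has utility $\sum_i\pi_i$.
\item An outcome is {\em Pareto-optimal} if no other outcome, with payments of either sign, is at least as good for all agents and the auctioneer and better for one of them.
\end{itemize}
An auction maps profiles $v$ to outcomes. We call it {\em admissible} if it is truthful, individually rational ($u\ge0$), makes no positive transfers ($\pi\ge0$), and is always Pareto-optimal. In the {\em single-valued markets} of~\cite{FLSS}, $x_i$ counts the items that agent $i$ receives from his set of interest. The main theorem of that paper is that these markets have admissible auctions.

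\section{Our Results}

We strengthen the theorem of~\cite{FLSS}, and its generalization in~\cite{HS}, from existence to a characterization.
\begin{itemize}
\item In every integer polymatroid, every admissible auction has the allocation and payments of the clinching auction, except when $(b,v)$ lies on one of finitely many hyperplanes (Theorem~\ref{thm:main}).
\item The environments that still have admissible auctions after any single-valued market is added to them are exactly the integer polymatroids (Theorem~\ref{thm:max}).
\end{itemize}
For divisible goods we prove three more results.
\begin{itemize}
\item Every polytope has at most one admissible auction, up to ties, for all budgets (Theorem~\ref{thm:div}).
\item The requirement that an agent value all his items equally can be relaxed for two agents, by a factor of exactly $e^{1/e}\approx1.4447$. It cannot be relaxed at all for three agents (Theorem~\ref{thm:weights}).
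\item In single-valued markets, randomization does not stop agents from understating their budgets (Theorem~\ref{thm:private}).
\end{itemize}
Section~\ref{sec:clinch} describes the auction, Section~\ref{sec:unique} proves that it is unique, and Section~\ref{sec:frontier} states the remaining results, whose proofs are in the appendices.

\section{Polymatroid Auctions with Budgets via Dynamic Clinching}\label{sec:clinch}

By Myerson's lemma~\cite{Mye}, in an admissible auction $x_i$ is nondecreasing in $v_i$, and
\begin{equation}\label{eq:my}
u_i(v)=\int_0^{v_i}x_i(s,v_{-i})\,ds .
\end{equation}
There is no constant term because $0\le u_i\le v_ix_i$. Pareto-optimality implies that $x$ is maximal in $X$, and that two kinds of trade are absent. Here $e_i$ is the $i$th unit vector.
\begin{itemize}
\item[(T1)] If $x+e_j-e_i\in X$ and $v_j>v_i$, then $r_j<v_i$.
\item[(T2)] No $x'\in X$ has $v\cdot x'>v\cdot x$ and $v_i(x_i'-x_i)\le r_i$ for all $i$.
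\end{itemize}
Indeed, if (T1) fails then $j$ can buy a unit from $i$ at price $v_i$. If (T2) fails then the auctioneer can move to $x'$ and charge each $i$ an additional $v_i(x'_i-x_i)$.

Write $x(S)=\sum_{i\in S}x_i$. An {\em integer polymatroid} is a set $X=\{x\in\Z^n_+: x(S)\le f(S)\ \forall S\}$, where $f$ is integer-valued, monotone and submodular, with $f(\emptyset)=0$. Single-valued markets are examples. Put $m=f(N)$ and $h(S)=m-f(N\setminus S)$. The maximal vectors of $X$, called {\em bases}, are the integer vectors with $x(N)=m$ and $x(S)\ge h(S)$ for all $S$. We use two standard exchange properties of bases $x,y$ (see \cite{Mur,Sch03}).
\begin{itemize}
\item[(E1)] If $y_i>x_i$, there is $j$ with $y_j<x_j$ such that $x+e_i-e_j$ and $y-e_i+e_j$ are bases.
\item[(E2)] $y-x$ is a sum of vectors $e_i-e_j$, each with $y_i>x_i$, $y_j<x_j$, and $x+e_i-e_j$ a base.
\end{itemize}

The auction maintains a cap $z_i$ on the quantity of each agent. The caps determine a {\em demand} $d_i$ and a {\em clinched quantity} $c_i$:
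\begin{equation}\label{eq:dc}
d_i=\min_{S\ni i}\big(z(S)-h(S)\big),\qquad c_i=z_i-d_i=\max_{S\ni i}\big(h(S)-z(S\setminus i)\big).
\end{equation}
Note that $c_i$ does not depend on $z_i$ and is nonincreasing in the other caps. Agent $i$ is {\em active} if $d_i>0$.

\medskip\noindent{\bf The clinching auction.} Set $z_i=m+1$ and $r_i=b_i$, and give each agent his $c_i=h(\{i\})$ units at price zero. While some agent is active, perform the following step.
\begin{enumerate}
\item Each active agent quotes $\min\{v_i,r_i/d_i\}$. Let $p$ be the lowest quote.
\item Choose an agent $j$ who quoted $p$, preferring those with $v_j=p$ and then the lowest index.
\item Decrease $z_j$ by one. Each agent whose $c_i$ increases buys one unit at price $p$.
\end{enumerate}

This is a unit-step version of the auctions of \cite{FLSS,GMP,HS}, so the next lemma is known in substance. Let $U_i^K(s)=\sum(s-p)^+$, summed over the prices $p$ of the units that $i$ receives when all agents in $K$ report $+\infty$.

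\begin{lemma}\label{lem:clinch}
The clinching auction is admissible and takes at most $n(m+1)$ steps. If $i\in K$ and $s\le\min_{j\in K}v_j$, then $u_i(s,v_{-i})=U_i^K(s)$.
\end{lemma}
\noindent Proof in Appendix~\ref{app:clinch}.

\section{Uniqueness of the Clinching Auction}\label{sec:unique}

Ties must be excluded. With one item and two equal budgets, both below the values, either agent can be given priority.

A step of the auction replaces $r$ by $r-p\chi$, where $\chi\in\{0,1\}^n$, $\chi_j=0$, and $p$ is $v_j$ or $r_j/d$ with $d\in\{1,\dots,m+1\}$. This is a linear map of $(r,v)$. It is invertible because it leaves $r_j$ and $v$ unchanged. Let $\mathcal T$ be the finite set of compositions of at most $n(m+1)$ such maps.

\begin{definition}
The pair $(b,v)$ is {\em generic} if the $v_i$ are distinct and, whenever $(r,v)=T(b,v)$ with $T\in\mathcal T$, we have $kr_i\ne lr_j$ for all $i\neq j$ and all $k,l\in\{0,\dots,m\}$ that are not both zero.
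\end{definition}

This excludes finitely many hyperplanes, which depend only on $n$ and $m$. We fix $b$ and speak of generic profiles. If $v$ is generic, then so is $(s,v_{-i})$ for all but finitely many $s$.

\begin{theorem}\label{thm:main}
In an integer polymatroid, every admissible auction has the same allocation and payments as the clinching auction at every generic profile.
\end{theorem}

Let $x,u$ refer to the clinching auction and $\tilde x,\tilde u$ to another admissible auction. Both output bases. By \eqref{eq:my} it suffices to show that $x=\tilde x$ at generic profiles. In Section~\ref{sub:pairs} we show that a disagreement requires two close values and an almost exhausted budget. In Section~\ref{sub:windows} we examine a smallest disagreement and find that it needs two such budgets at the same price, which genericity forbids.

\subsection{Disputed pairs and trades}\label{sub:pairs}

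Call $\{i,j\}$ {\em disputed} at $v$ if, in some order, $\tilde x_i>x_i$, $\tilde x_j<x_j$, and both $x+e_i-e_j$ and $\tilde x-e_i+e_j$ are bases. By (E1), every agent on whom the auctions disagree belongs to a disputed pair.

\begin{lemma}\label{lem:pair}
Let $\{g,l\}$ be disputed, with $v_g>v_l$. Mark by $\circ$ the auction that gives $g$ fewer units and by $\bullet$ the other one. Then
\begin{enumerate}
\item[(a)] $r_g^\circ<v_l$;
\item[(b)] $b_g+u_g^\circ<kv_g\le b_g+u_g^\bullet$ for some $k\in\{1,\dots,m\}$;
\item[(c)] $v_g-v_l<|u_g-\tilde u_g|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is (T1). Let $k=x_g^\circ+1\le x_g^\bullet$. Then $b_g+u_g^\circ=v_gx_g^\circ+r_g^\circ<kv_g-(v_g-v_l)$, while $b_g+u_g^\bullet\ge v_gx_g^\bullet\ge kv_g$. This gives (b) and (c).
\end{proof}

\subsection{No faulty windows}\label{sub:windows}

\begin{definition}
A {\em window} consists of a nonempty set $K\subseteq N$, an open interval $I$ with left endpoint $\alpha\ge0$, and fixed values for the agents outside $K$. Its profiles are the generic $v$ that have these fixed values and satisfy $v_i\in I$ for $i\in K$. The window is {\em faulty} if:
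\begin{itemize}
\item[(W1)] at each of its profiles, $u_i(s,v_{-i})=\tilde u_i(s,v_{-i})$ for all $i\in K$ and $s\le\alpha$;
\item[(W2)] at each of its profiles, no disputed pair has exactly one member in $K$;
\item[(W3)] at one of its profiles, the auctions disagree on some agent of $K$.
\end{itemize}
\end{definition}

Suppose that Theorem~\ref{thm:main} fails. Then the window with $K=N$ and $I=(0,\infty)$ is faulty. Choose a faulty window with $|K|$ as small as possible, and let $D$ be the set of its profiles that witness (W3).

Let $v^*$ be a limit point of a sequence in $D$ along which $\sum_{i\in K}v_i$ tends to its infimum over $D$. The point $v^*$ need not be generic. For $\eta>0$, let $\mathcal N_\eta$ be the set of profiles of the window with
\[ v_i^*-n\eta<v_i<v_i^*+\eta\qquad\text{for all } i\in K. \]
Every $\mathcal N_\eta$ meets $D$.

\begin{claim}\label{cl:below}
Let $v\in\mathcal N_\eta$ and $i\in K$. Then $u_i(s,v_{-i})=\tilde u_i(s,v_{-i})$ for all $s\le\max\{\alpha,v_i^*-n\eta\}$. Consequently $|u_i(v)-\tilde u_i(v)|\le m(n+1)\eta$.
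\end{claim}
\begin{proof}
For $s\le\alpha$ use (W1). For all but finitely many $s\in(\alpha,v_i^*-n\eta)$, the point $(s,v_{-i})$ is a profile of the window whose sum over $K$ is below the infimum. So the auctions agree on $i$ there. Now apply \eqref{eq:my}.
\end{proof}

\begin{claim}
The values $v_i^*$, $i\in K$, are all equal.
\end{claim}
\begin{proof}
By Claim~\ref{cl:below} and Lemma~\ref{lem:pair}(c), if $\eta$ is small then every pair $\{i,j\}\subseteq K$ that is disputed at a profile in $\mathcal N_\eta$ has $v_i^*=v_j^*$. Take $v^0\in D\cap\mathcal N_\eta$ and an agent $i\in K$ on whom the auctions disagree at $v^0$. Put $p=v_i^*$ and $K'=\{j\in K:v_j^*=p\}$.

Consider the window with set $K'$, interval $I\cap(p-n\eta,p+\eta)$, and fixed values taken from $v^0$. Its profiles lie in $\mathcal N_\eta$. It satisfies (W1) by Claim~\ref{cl:below}, and (W3) at $v^0$. It satisfies (W2) by the old (W2) and the first sentence of this proof. By minimality $K'=K$.
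\end{proof}

Let $p$ be this common value. The function $U_i^K$ depends only on the fixed values of the window. Call $i\in K$ {\em critical} if $b_i+U_i^K(p)=kp$ for some $k\in\{1,\dots,m\}$.

\begin{claim}\label{cl:crit}
At most one agent is critical. If $\eta$ is small and a pair inside $K$ is disputed at a profile in $\mathcal N_\eta$, then its member with the higher value is critical.
\end{claim}
\begin{proof}
If $p=0$ nobody is critical, since $b_i>0$. Otherwise, let all of $K$ report $+\infty$, and consider the state after all steps with price below $p$. There $b_i+U_i^K(p)=r_i+pc_i$, so a critical agent has $r_i\in\{0,p,\dots,mp\}$. These steps use only the fixed values. Hence $(r,v)=T(b,v)$ for some $T\in\mathcal T$ and any profile $v$ of the window. Two critical agents would contradict genericity.

Now let $v\in\mathcal N_\eta$ and $i\in K$. By Lemma~\ref{lem:clinch} and Claim~\ref{cl:below}, both $u_i(s,v_{-i})$ and $\tilde u_i(s,v_{-i})$ equal $U_i^K(s)$ at $s=(p-n\eta)^+$. All three functions are $m$-Lipschitz in $s$. So as $\eta\to0$, both $u_i(v)$ and $\tilde u_i(v)$ tend to $U_i^K(p)$, and $v_i$ tends to $p$, uniformly on $\mathcal N_\eta$. The second assertion now follows from Lemma~\ref{lem:pair}(b).
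\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a small $\eta$ and $v\in D\cap\mathcal N_\eta$. By (W2), some pair inside $K$ is disputed at $v$. Its higher member $g$ is the unique critical agent, and $u_g(v)\ne\tilde u_g(v)$ by Lemma~\ref{lem:pair}(c). Keep $v_{-g}$ fixed and let
\[ \theta=\inf\{s:u_g(s,v_{-g})\ne\tilde u_g(s,v_{-g})\}. \]
By Claim~\ref{cl:below}, $\max\{\alpha,p-n\eta\}\le\theta<v_g$.

For $s$ in a small interval $(\theta,\theta+\varepsilon)$, the two auctions give $g$ constant and different quantities $x_g^\circ<x_g^\bullet$. They give him the same utility at $\theta$. So by \eqref{eq:my} his payments on this interval differ by $\theta(x_g^\bullet-x_g^\circ)\ge\theta$. As $r_g^\bullet\ge0$, we get $r_g^\circ\ge\theta$.

Choose $s$ in this interval so that $(s,v_{-g})$ is generic and no other agent has a value in $(\theta,s)$. This profile lies in $\mathcal N_\eta$, and $g$ belongs to a disputed pair $\{g,l\}$ there. By (W2) we have $l\in K$, and by Claim~\ref{cl:crit} we have $v_l<s$. Lemma~\ref{lem:pair}(a) now gives $\theta\le r_g^\circ<v_l<s$, contradicting the choice of $s$.
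\end{proof}

\section{Mapping the Frontier}\label{sec:frontier}

We now ask whether the hypotheses of the existence theorem can be weakened.

\paragraph{Other constraints.} An {\em extension} of $X\subseteq\Z_+^n$ adds finitely many agents and finitely many indivisible items, each item with its own set of interested agents, old or new. The quantity of an agent is what he gets from $X$ plus the number of added items of interest that he gets. Thus an extension is $X$ sold together with a single-valued market. The next result is a maximal domain theorem, in the style of Gul and Stacchetti~\cite{GS}.

\begin{theorem}\label{thm:max}
Let $X\subseteq\Z_+^n$ be finite, nonempty and down-closed. Every extension of $X$ has an admissible auction for every budget vector if and only if $X$ is an integer polymatroid.
\end{theorem}
\noindent Proof in Appendix~\ref{app:max}.

\paragraph{Divisible goods.} Here uniqueness needs neither a polymatroid nor generic budgets.

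\begin{theorem}\label{thm:div}
Let $X$ be a down-closed polytope. There are finitely many hyperplanes, depending only on $X$, such that for every $b$ any two admissible auctions agree at all profiles outside them. If $X$ is a polymatroid, the continuous clinching auction is admissible, and so it is the only such auction up to ties.
\end{theorem}
\noindent Proof in Appendix~\ref{app:div}.

\paragraph{Unequal items.} In a {\em $\beta$-market} there are finitely many divisible items with arbitrary supplies. A unit of item $t$ contributes a public weight $a_{it}\in\{0\}\cup[1,\beta]$ to $x_i$. The single-valued case is $\beta=1$. For $\beta>1$ the environment is in general not a polymatroid, even after rescaling the coordinates.

\begin{theorem}\label{thm:weights}
Let $n\ge2$ and $\beta\ge1$. Every $\beta$-market with $n$ agents has an admissible auction for every budget vector if and only if either $\beta=1$, or $n=2$ and $\beta\le e^{1/e}$.
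\end{theorem}
\noindent Proof in Appendix~\ref{app:weights}.

\paragraph{Private budgets.} Suppose a randomized auction for a single-valued market meets all our requirements in expectation. Then its expected outcome is an admissible auction for the same market with divisible items. The next theorem therefore covers such auctions.

\begin{theorem}\label{thm:private}
There is a single-valued market with three agents and nine divisible items with the following property. If an auction is admissible for every reported budget vector, then some agent sometimes gains by understating his budget.
\end{theorem}
\noindent Proof in Appendix~\ref{app:private}.

\medskip
We do not characterize the environments that have admissible auctions {\em in isolation}, with no market added. Theorem~\ref{thm:weights} and~\cite{Le} indicate that this class is larger and less regular.

\appendix

\section{Proof of Lemma~\ref{lem:clinch}}\label{app:clinch}

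Only active agents lower their caps, so $z(S)\ge h(S)$ throughout and there are at most $n(m+1)$ steps. Demands never increase. An active agent has $r_i\ge pd_i$, and a purchase lowers $r_i$ by $p$ and $d_i$ by one. Hence budgets are respected and prices never fall.

Call $S$ {\em tight} if $z(S)=h(S)$. Since $z-h$ is nonnegative and submodular, unions of tight sets are tight. At the end every agent lies in a tight set, so $x=z=c$ is a base.

Compare the run in which $i$ reports $s$ with the run in which he reports $+\infty$. They coincide until $i$ is chosen at price $s$. From then on he is chosen repeatedly until he is inactive, and he buys nothing. So he receives an initial segment of his purchases in the second run, including all those priced below $s$ and none priced above $s$. This proves truthfulness and individual rationality. It also proves the formula for $u_i$, because steps with price below $\min_{j\in K}v_j$ do not depend on the values in $K$.

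Next we verify (T1). Let $x+e_i-e_j$ be a base, with $v_i>v_j$. Consider the last step that lowers $z_i$, and let $p$ be its price. Just before it, $z\ge x+e_i$. So no set containing $j$ is tight, $j$ is active, and $p\le v_j<v_i$. Therefore $i$ quoted $p=r_i/d_i$, and the priority rule gives $p<v_j$. Afterwards $i$ buys his remaining $d_i-1$ units at prices at least $p$. His final remaining budget is thus at most $p<v_j$.

Finally, let $(y,\pi')$ be a Pareto improvement. We may assume that $y$ is a base. Then $v\cdot y>v\cdot x$ and $\pi_i'-\pi_i\le\min\{v_i(y_i-x_i),r_i\}$. Decompose $y-x$ by (E2). The revenue changes by at most $\sum(\min\{v_i,r_i\}-v_j)$, summed over the terms $e_i-e_j$. By (T1) every summand is at most zero, and it is negative if $v_i>v_j$. Some term has $v_i>v_j$, so the revenue falls, a contradiction. \qed

\section{Proof of Theorem~\ref{thm:max}}\label{app:max}

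Sums of integer polymatroids are integer polymatroids~\cite{Sch03}, so the ``if'' direction follows from Lemma~\ref{lem:clinch}. Assume from now on that $X$ is not an integer polymatroid, and let $H(w)=\max_{\xi\in X}w\cdot\xi$.

\begin{lemma}\label{lem:wit}
After renumbering the agents, there are a positive vector $\lambda$ and maximizers $y,y'$ of $\lambda\cdot\xi$ over $X$, with $y_1>y_1'$ and $y_2<y_2'$, such that:
\begin{enumerate}
\item[(i)] no other maximizer has $\xi_i$ weakly between $y_i$ and $y_i'$ for all $i\ge2$;
\item[(ii)] either $\lambda_1>\lambda_2$, or $\lambda_1=\lambda_2$ and $y_1-y_1'\ge2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $P$ be the convex hull of $X$. Suppose some positive vector exposes an edge of $P$ whose direction $\Delta$ is not parallel to any $e_i-e_j$. Choose $i,j$ with $\Delta_i\Delta_j<0$. The positive vectors exposing this edge form a relatively open subset of $\Delta^\perp$, so one of them, $\lambda$, has $\lambda_i\ne\lambda_j$. Number these two agents so that $\lambda_1>\lambda_2$, and take two consecutive points of $X$ on the edge.

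If there is no such edge, then $H$ is linear on each cone of nonnegative vectors with a given ordering of the coordinates. So on $\R_+^n$ it is the Lov\'asz extension of $f(S)=H(\mathbf 1_S)$. Since $H$ is convex, $f$ is submodular~\cite{Lov}. Since $P$ is down-closed, it is the polymatroid of $f$.

Then $X$ misses an integer point of $P$, and hence an integer base. Take a missing base whose minimal face $F$ has the least dimension. It is not a vertex, so $F$ has an edge, parallel to $e_1-e_2$ say. The line through the missing base in this direction leaves $F$ at two integer points. They lie in smaller faces and so belong to $X$. Let $y,y'$ be the nearest points of $X$ on the two sides, and let $\lambda=\mathbf 1$.
\end{proof}

We build an extension in which an agent $a$ loses an item by bidding more. His higher bid drains the budget of agent 1. This changes the choice between $y$ and $y'$ and lowers the price paid by an agent $q$, who can then afford to outbid $a$.

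\paragraph{The extension.} Let $m\ge1$ bound all coordinates in $X$, and put $L=20m$ and $d=y_1-y_1'$. Choose $\delta>0$ small, then $\eta>0$ much smaller, and then an integer $E$ with $\zeta=\lambda_1L/E<\eta$. Put $\alpha=\lambda_1-7\eta$.

A {\em stock at price $p$} for agent $i$ is a set of items of interest only to $i$ and to a new agent with value $p$, called its {\em dealer}. The dealers and the new agent $a$ get budgets so large that they never restrict a trade in (T2).
\begin{itemize}
\item Agent 1 has value $\lambda_1$ and budget $\alpha E+\frac32\lambda_1L$. He has stocks of $L$ items at each of the prices $\lambda_1-6\eta$ and $\lambda_1-4\eta$. He also shares $E$ items with $a$.
\item Agent $i\ge2$ has value $\lambda_i+2\delta$. He has stocks of $L$ items at each of the prices $\lambda_i\pm\delta$, and a stock of $|y_i-y_i'|$ items at price $\lambda_i$. His budget is $\lambda_i(T_i+\frac12)-V_i$, where
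\[ T_i=L+\max\{y_i,y_i'\},\qquad V_i=H(\lambda)-H(0,\lambda_{-i})\in[0,\lambda_im]. \]
\item One item $g$ is removed from agent 2's stock at price $\lambda_2$, and is shared instead by agent 2 and $q$. One more item $G$ is shared by $q$ and $a$. The budget of $q$ is $\alpha+\lambda_2-5\eta d$.
\end{itemize}
Suppose this extension has an admissible auction. We consider $v_q\in(\lambda_2-\delta,\lambda_1)$ and two scenarios, {\em low} ($v_a=\alpha$) and {\em high} ($v_a=\alpha+\zeta$). Dealers always report their values. For each outcome, fix a decomposition into some $\xi\in X$ and an assignment of the added items. By maximality all added items are assigned. By (T2), nobody holds an item that he shares with a dealer, or with $a$, whose value is higher than his report.

\paragraph{Step 1: agent 1.} Let the other old agents report arbitrarily, and put $B=b_1-v_aE$. This is $\frac32\lambda_1L$ in the low scenario and $\frac12\lambda_1L$ in the high one.

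If agent 1 reports $s<v_a$, then $x_1\le m$. If $s<\lambda_1-6\eta$, then $x_1\le E+m$. For $s$ just above $v_a$ we have $r_1\ge b_1-s(E+m)>\lambda_1$, so by (T1) he holds all $E$ shared items. Hence $x_1\ge E$ for all $s>v_a$.

By \eqref{eq:my}, when he reports $\lambda_1$ we have $u_1=E(\lambda_1-v_a)+\epsilon$ with $0\le\epsilon\le\lambda_1(m+1)$. Thus $r_1=B+\epsilon-\lambda_1(x_1-E)$. As $r_1\ge0$, he does not hold all his added items, and so $r_1<\lambda_1$ by (T1). Therefore
\[ B/\lambda_1-1<x_1-E\le B/\lambda_1+m+1 . \]
In particular he holds an item from a stock. Then he holds all $E$ shared items, since otherwise a swap violates (T2). Moreover, for every $\xi_1\in[0,m]$ the number $x_1-E-\xi_1$ lies in $(L,2L)$ in the low scenario and in $(0,L)$ in the high one. So with $x_1$ fixed, the best total value for his dealers is a constant plus $\mu\xi_1$, where
\[ \mu=\lambda_1-4\eta\quad\text{(low)},\qquad \mu=\lambda_1-6\eta\quad\text{(high)}. \]

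\paragraph{Step 2: a rough estimate for $j\ge2$.} Again let the other old agents report arbitrarily. If $j$ reports $s<\lambda_j-\delta$, he holds no added item. This needs an argument only for $g$. If agent 2 held $g$ and $q$ held nothing, (T1) would fail. If agent 2 held $g$ and $q$ held $G$, then passing $g$ to $q$ and $G$ to $a$ would violate (T2).

So when $j$ reports $\lambda_j+2\delta$ we have $0\le u_j\le\lambda_jm+O(\delta)$. His budget gives $x_j\le L+2m+1$. Hence one of his dealers holds an item, and $r_j<v_j$ by (T1). Consequently
\begin{equation}\label{eq:floor}
x_j=\lfloor(b_j+u_j)/v_j\rfloor\in[L-m-1,\,L+2m+1].
\end{equation}
With $x_j$ fixed, any change of $\xi_j$ within $[0,m]$ can therefore be absorbed by his dealers, at prices within $\delta$ of $\lambda_j$.

\paragraph{Step 3: the exact quantities.} Let $i\ge2$ report $s<\lambda_i-\delta$, and let the other old agents report their values. Then $x_i=\xi_i$, and $b_i\ge\lambda_im$, so his budget restricts no change of $\xi_i$. By Steps 1 and 2 and (T2), $\xi$ maximizes $(s,\lambda_{-i})\cdot\xi$ over $X$ up to an error of $nm\delta$.

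If $s$ is not a breakpoint of $s\mapsto H(s,\lambda_{-i})$, then for small $\delta$ this makes $\xi$ an exact maximizer, and $\xi_i$ is the slope of that function. By \eqref{eq:my} and bounded convergence, the utility of $i$ at his true value tends to $V_i$ as $\delta\to0$. The convergence is uniform over the auction, $\eta$, $v_a$ and $v_q$. So for small $\delta$, \eqref{eq:floor} gives $x_i=T_i$.

\paragraph{Step 4: the price of $g$.} From now on all old agents report their values. Fix their quantities, and leave the $E$ shared items with agent 1. Given $\xi$ and the holder of $g$, the best total value for the dealers is a constant plus
\[ \mu\xi_1+\sum_{i\ge2}\big(\lambda_i\xi_i-\delta\,\mathrm{dist}(\xi_i,J_i)\big)+\lambda_2\cdot\mathbf 1[\text{agent 2 holds }g]. \]
Here $J_i$ is the interval between $y_i$ and $y_i'$ for $i\ge3$. The interval $J_2$ is $[y_2,y_2'-1]$ if agent 2 holds $g$, and $[y_2+1,y_2']$ if $q$ does.

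By Lemma~\ref{lem:wit}(i), and since $\eta$ is small, the best $\xi$ is $y$ in the first case and $y'$ in the second. So giving $g$ to $q$ lowers the dealers' best value by exactly
\[ \theta=\lambda_2-(\lambda_1-\mu)d . \]
This is $\lambda_2-4\eta d$ in the low scenario and $\lambda_2-6\eta d$ in the high one. By Lemma~\ref{lem:wit}(ii), $\lambda_2-\delta<\theta<\alpha$.

\paragraph{Step 5: the contradiction.} If $v_q<v_a$ then $a$ holds $G$, and $v_q<b_q$. By (T2), Step 4 and monotonicity, $x_q=0$ for $v_q<\theta$ and $x_q=1$ for $\theta<v_q<v_a$. Now fix $v_q=\lambda_1-5\eta$, which exceeds $v_a$ in both scenarios. Then $x_q\ge1$. By \eqref{eq:my}, $q$ pays $\theta$ if $x_q=1$ and at least $\theta+v_a$ if $x_q=2$.

In the low scenario $\theta+v_a>b_q$, so $x_q=1$. If $q$ held $G$, then giving $G$ to $a$ and $g$ to $q$ would raise the total value by at least $v_a-\theta>0$, violating (T2). So $x_a=1$.

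In the high scenario, if $a$ held $G$ then $r_q=b_q-\theta=\alpha+\eta d>v_a$, violating (T1). So $x_a=0$. Thus $x_a$ falls when $v_a$ rises, contradicting truthfulness. \qed

\section{Proof of Theorem~\ref{thm:div}}\label{app:div}

\begin{lemma}\label{lem:picard}
Two truthful, individually rational auctions without positive transfers that satisfy (T2) agree outside finitely many hyperplanes depending only on $X$.
\end{lemma}
\begin{proof}
Let $M$ bound all coordinates in $X$, and put $z_i=\min\{M,(b_i+u_i)/v_i\}$. The budget constraint says that $x\le z$, and (T2) says that $x$ solves the linear program $\max\{v\cdot x':x'\in X,\ x'\le z\}$.

As $z$ varies, the edges of the feasible region have only finitely many directions. Let $\mathcal V$ be the set of profiles orthogonal to none of them. For $v\in\mathcal V$ the solution is unique. It is Lipschitz in $z$, with a constant that depends only on the constraint matrix \cite[Theorem~10.5]{Sch86}.

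Let $\tilde x,\tilde u,\tilde z$ refer to the second auction. We have $|z_i-\tilde z_i|\le(M/b_i)|u_i-\tilde u_i|$, because both caps equal $M$ when $v_i\le b_i/M$. So there is a constant $C$ such that, for all $v\in\mathcal V$,
\[ \|x(v)-\tilde x(v)\|_\infty\le C\sum_i\int_0^{v_i}|x_i(s,v_{-i})-\tilde x_i(s,v_{-i})|\,ds . \]
Each line of integration has only finitely many points outside $\mathcal V$. We conclude as in Picard's uniqueness theorem. Let $\gamma=2Cn$ and
\[ Q=\sup_{v\in\mathcal V}\|x(v)-\tilde x(v)\|_\infty\, e^{-\gamma v(N)}<\infty. \]
The inequality gives $Q\le CnQ/\gamma=Q/2$, so $Q=0$. The payments then agree by \eqref{eq:my}.
\end{proof}

\begin{lemma}\label{lem:cert}
Suppose that $0<w_i\le v_i$ for all $i$, that $r_i=0$ whenever $w_i<v_i$, and that $x$ maximizes $w\cdot x$ over $X$. Then $(x,\pi)$ is Pareto-optimal.
\end{lemma}
\begin{proof}
Let $(x',\pi')$ be at least as good for every agent. Then $\pi_i'-\pi_i\le\min\{v_i(x_i'-x_i),r_i\}\le w_i(x_i'-x_i)$, and the two ends are equal only if $i$ is indifferent. Summing, the revenue does not rise, and it falls unless all agents are indifferent.
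\end{proof}

It remains to define the continuous clinching auction for a polymatroid. It is the continuous-price form of the auction of~\cite{GMP}. Define $d_i$ and $c_i$ by \eqref{eq:dc}. For small prices $p$ let $z_i=b_i/p+h(\{i\})$, and let the caps evolve by the Lipschitz system
\[ p\,\frac{dz_i}{dp}=-d_i. \]
When $p$ reaches $v_j$, lower $z_j$ to $c_j$, handling ties in order of index. Agent $i$ gets $h(\{i\})$ for free and buys each later increase of $c_i$ at the current price.

The slack $\sigma(S)=z(S)-h(S)$ stays nonnegative: between jumps $p\,d\sigma(S)/dp\ge-|S|\sigma(S)$, and a jump lowers it by at most $\sigma(S)$. So $z$ and $d$ are nonincreasing, $c$ is nondecreasing, and finally $d=0$. Until $i$ drops out,
\begin{equation}\label{eq:wealth}
pz_i=b_i+\int_0^pc_i,\qquad\text{equivalently}\qquad r_i=pd_i .
\end{equation}
Hence budgets are respected. A report only decides when an agent stops buying, so the auction is truthful and individually rational.

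Let $w_i\in(0,v_i]$ be the price at which $d_i$ reaches zero. If $w_i<v_i$ then $r_i=0$ by \eqref{eq:wealth}. Each set $S=\{i:w_i\le p\}$ is a union of tight sets, so $x(S)=h(S)$. In particular $x$ is a base, and $x(S')=f(S')$ for every set $S'=\{i:w_i>p\}$. Therefore $x$ maximizes $w\cdot x$, and Lemma~\ref{lem:cert} applies. \qed

\section{Proof of Theorem~\ref{thm:weights}}\label{app:weights}

For $\beta=1$ the environment is a polymatroid, and Theorem~\ref{thm:div} applies.

\subsection{An auction for two agents}

Items wanted by only one agent are given to him for free and can be ignored. Lay out the others along an interval $[0,\ell]$, with weight densities $a_1(t),a_2(t)$, so that $a_2/a_1$ is nondecreasing. Without budgets we would cut the interval at $\kappa(v)=\sup\{t:v_1a_1(t)>v_2a_2(t)\}$, where $\sup\emptyset=0$, and give the left part to agent 1.

We obtain the auction from a fixed point, an approach that Baisa~\cite{Bai} used for identical items and two agents with income effects. Let $s_1,s_2:(0,\infty)\to[0,\ell]$, with $s_1$ nondecreasing and $s_2$ nonincreasing. With $\inf\emptyset=\infty$, define
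\begin{align*}
P_1(t)&=\inf\{p:s_1(p)>t\}, & \Phi_1(s,p)&=\int_0^s\min\{P_1a_1,\,pa_2\}\,dt,\\
P_2(t)&=\inf\{p:s_2(p)<t\}, & \Phi_2(s,p)&=\int_s^\ell\min\{P_2a_2,\,pa_1\}\,dt.
\end{align*}
We require that
\begin{equation}\label{eq:fix}
s_1(p)=\min\{s:\Phi_2(s,p)\le b_2\},\qquad s_2(p)=\max\{s:\Phi_1(s,p)\le b_1\}.
\end{equation}
Raising $s_2$ pointwise raises $\Phi_2$ and hence the $s_1$ defined by \eqref{eq:fix}. This lowers $\Phi_1$ and hence raises the $s_2$ defined by \eqref{eq:fix}. The nonincreasing functions into $[0,\ell]$ form a complete lattice, so \eqref{eq:fix} has a solution by Tarski's fixed point theorem. Fix a solution, and say that it {\em crosses} if $s_1(p)>s_2(p)$ for some $p$.

\begin{lemma}\label{lem:cross}
An admissible auction exists if and only if the solution does not cross. In that case, cutting at the median of $s_1(v_1)$, $\kappa(v)$ and $s_2(v_2)$ is admissible.
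\end{lemma}
\begin{proof}
Give agent 1 the interval $[0,t_1]$ and agent 2 the interval $(t_2,\ell]$, where
\[ t_1=\min\{s_2(v_2),\max\{\kappa,s_1(v_1)\}\}\ \le\ t_2=\max\{s_1(v_1),\min\{\kappa,s_2(v_2)\}\}. \]
This rule is monotone. Charge the payments given by \eqref{eq:my}. Agent 2 wins a point $t>s_1(v_1)$ once $v_2$ passes $\min\{P_2(t),v_1a_1(t)/a_2(t)\}$, so he pays $\Phi_2(t_2,v_1)$. This is at most $b_2$, with equality if $t_2=s_1(v_1)>0$. Likewise agent 1 pays $\Phi_1(t_1,v_2)\le b_1$, with equality if $t_1=s_2(v_2)<\ell$.

Suppose $s_1(v_1)\le s_2(v_2)$. Then $t_1=t_2$ is the median. If it equals $\kappa$, the allocation maximizes $v\cdot x$. If it exceeds $\kappa$, then $r_2=0$, and Lemma~\ref{lem:cert} applies with $w=(v_1,v_1a_1/a_2)$, the densities being taken just left of the cut. The remaining case is symmetric. So the auction is admissible if the solution does not cross.

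If $s_1(v_1)>s_2(v_2)$, then both budgets are exhausted and (T2) holds trivially, but some goods are unsold. If the solution crosses, this happens for all large $v_1,v_2$. By Lemma~\ref{lem:picard} an admissible auction would leave the same goods unsold, which is impossible.
\end{proof}

\subsection{No crossing when $\beta\le e^{1/e}$}

We may take $\beta=e^{1/e}$. Suppose the solution crosses, and let $p^*=\inf\{p:s_1(p)>s_2(p)\}$. For small $p$ we have $s_1(p)=0$ and $s_2(p)=\ell$, so $p^*>0$. Choose $\sigma$ with
\[ s_1(p)\le\sigma\le s_2(p)\ \text{ for }p<p^*,\qquad s_2(p)\le\sigma\le s_1(p)\ \text{ for }p>p^*. \]
This is possible by monotonicity. Then $P_2\ge p^*$ to the left of $\sigma$, and $P_2\le p^*$ to its right. For $p<p^*$ let $A_1(p)=\int_{s_1(p)}^\sigma a_1$ and $A_2(p)=\int_\sigma^{s_2(p)}a_2$. We claim that
\begin{equation}\label{eq:delay}
\min\{p,p^*/\beta\}\,A_1(p)\le\int_{p/\beta}^{p^*}A_2(q)\,dq .
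\end{equation}
This is trivial if $\sigma=0$. Otherwise $\Phi_2(s,2p^*)>b_2$ for all $s<\sigma$, so $b_2\le\int_\sigma^\ell P_2a_2$. On the other hand, since $a_2\ge a_1/\beta$,
\[ b_2\ge\Phi_2(s_1(p),p)\ge\min\{p,p^*/\beta\}A_1(p)+\Phi_2(\sigma,p). \]
Subtracting, and using $a_1\ge a_2/\beta$, we see that the left side of \eqref{eq:delay} is at most $\int_\sigma^\ell(P_2-p/\beta)^+a_2$. This is at most the right side, since $P_2(t)>q$ implies $t\le s_2(q)$.

The same inequality holds with the agents exchanged. So $A=A_1+A_2$ satisfies \eqref{eq:delay} in place of both $A_1$ and $A_2$. Write $y=p/p^*$ and $Q=\sup_{0<y<1}y^{e+1}A(p)$. Then $0<Q<\infty$, because $A$ is bounded and is positive for small $p$. Substituting $A\le Qy^{-e-1}$ on the right and using $\beta^e=e$, we get
\[ y^{e+1}A(p)\le Q\cdot\max\{1,\beta y\}\,(1-y^e/e). \]
The factor multiplying $Q$ is continuous and less than 1 on $(0,1]$, because
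\[ \beta y\,(1-y^e/e)<\exp\big((1+\ln y^e-y^e)/e\big)\le1 . \]
Also $y^{e+1}A(p)\to0$ as $y\to0$. So the supremum is less than $Q$, a contradiction.

\subsection{Impossibility for two agents when $\beta>e^{1/e}$}

Take $b_1=b_2=1$ and two items, each with supply $1/\beta$, with weights $(\beta,1)$ and $(1,\beta)$. So we may take $\ell=2$, with $(a_1,a_2)=(1,1/\beta)$ on $[0,1]$ and $(1/\beta,1)$ on $(1,2]$.

Suppose the solution does not cross. The median auction and its mirror image are both admissible, so they agree by Lemma~\ref{lem:picard}. Fixing $v_1=p$ and taking $v_2$ large gives $s_1(p)=2-s_2(p)$. Hence $S=1-s_1=s_2-1$ is nonnegative and nonincreasing. By \eqref{eq:fix},
\[ pS(p)+\int_0^{p/\beta}S\le1,\qquad\text{with equality whenever }S(p)<1. \]
Suppose $S$ vanishes somewhere, and let $p_0>0$ be the infimum of its zeros. Then $\int_0^{p/\beta}S=1$ for all $p>p_0$, although $S$ is positive on $(p_0/\beta,p_0)$. This is impossible, so $S>0$ everywhere.

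For $p>1$ equality holds. Thus $R(t)=e^tS(e^t)$ is a positive solution of $R'(t)=-R(t-\ln\beta)$ for large $t$. But $R'(t)=-R(t-\tau)$, with $\tau>0$, has an eventually positive solution only if $\tau\le1/e$ \cite[Chapter~2]{GL}. So the solution crosses, and by Lemma~\ref{lem:cross} there is no admissible auction.

\subsection{Impossibility for three agents when $\beta>1$}

Any further agents can be given separate items of their own. Fix $1<B<\gamma<\beta$ and a small $\zeta>0$. There are three items:
\begin{itemize}
\item one unit of $F$, with weight 1 for agent 1 and weight $\beta$ for agent 2;
\item $k=(\gamma+1-B)/\zeta$ units of $E$, with weight 1 for agents 1 and 3;
\item $10\beta$ units of $G$, with weight 1 for agents 2 and 3.
\end{itemize}
Let $b_1=k+\gamma+1$ and $b_2=3\beta$, and let $b_3$ be so large that it is never exhausted. Agent 1 has value $\gamma$. We compare $v_3=1$ with $v_3=1+\zeta$, for which $b_1-v_3k$ equals $\gamma+1$ and $B$ respectively. By (T2), no reallocation raises $v\cdot x$ while increasing only the quantities of agents with $r_i>0$, since it could be scaled down.

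If agent 1 reports just above $v_3$, he cannot exhaust his budget, so he holds all of $E$. Hence $x_1\ge k$ whenever he reports more than $v_3$, for any $v_2$.

Let agent 2 report $s<1$. Then he holds none of $G$, and $r_2>0$. If $\beta s>\gamma$, he gets all of $F$. Suppose $\beta s<\gamma$.
\begin{itemize}
\item If $v_3=1$, then \eqref{eq:my} gives $\pi_1\le k+\gamma<b_1$, so agent 2 gets nothing.
\item Let $v_3=1+\zeta$ and $\beta s>B$. Agent 1 gets nothing at reports below $v_3$, and at most $k$ at reports below $\beta s$. So $\pi_1\ge v_3k+\beta s(x_1-k)$, which gives $x_1-k\le B/(\beta s)$. If he holds some of $F$ then he holds all of $E$, as otherwise a swap would raise $v\cdot x$. Hence $x_2\ge\beta-B/s$.
\end{itemize}
So raising $v_3$ raises the utility of agent 2 at $v_2=1$ by at least $J=\int_{B/\beta}^{\gamma/\beta}(\beta-B/s)\,ds>0$. This number does not depend on $\zeta$.

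Now let $v_2=1+2\zeta$, which changes $u_2$ by $O(\zeta)$. Since $x_2\le(b_2+u_2)/v_2<10\beta$, agent 3 holds some of $G$. So $r_2=0$ and $x_2=(b_2+u_2)/v_2>\beta$, and agent 2 also holds some of $G$. He holds all of $F$, since otherwise he could take some from agent 1 and return $\beta$ times as much of $G$ to agent 3. As $x_1\ge k$, agent 1 then holds all of $E$. Therefore $x_3=11\beta-x_2$, and raising $v_3$ lowers $x_3$ by at least $J-O(\zeta)>0$. This contradicts truthfulness. \qed

\section{Proof of Theorem~\ref{thm:private}}\label{app:private}

One item is of interest to agents 1 and 2, and eight items are of interest to all three agents. The budgets are $(b,8,38)$, with $b\le1$ close to 1, and $v_2,v_3$ are very large. By Theorem~\ref{thm:div} it suffices to analyze the continuous clinching auction. Here
\[ c_1=\max\{0,1-z_2,9-z_2-z_3\},\quad c_2=\max\{0,1-z_1,9-z_1-z_3\},\quad c_3=\max\{0,9-z_1-z_2\}. \]
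We use \eqref{eq:wealth} to find the price $p_1(b)$ at which agent 1 starts to buy.

Put $\psi(p)=8-b\ln(p/b)$. Nothing is sold before the price $b$. After that, as long as $z_3\ge8$ and $\psi\ge b$, we have
\[ c_1=0,\qquad z_1=b/p,\qquad c_2=1-z_1,\qquad p(z_1+z_2)=p+\psi,\qquad c_3=(8-\psi/p)^+. \]
Let $p_3\ge b$ solve $\psi(p_3)=8p_3$. For $p\ge p_3$ in this phase,
\[ p(z_3-8)=38-8p_3-\int_{p_3}^p\psi(q)\,\frac{dq}q . \]
Let $\bar p$ be the first zero of this expression. For $b=1$ the expression is $(6-\ln p)(10-\ln p)/2$, so $\bar p=e^6$ and $\psi(\bar p)=2>b$. Thus for $b$ near 1 the phase ends at $\bar p$.

After $\bar p$ we have $z_3\le8$. Put $\rho=p(z_1+z_2+z_3-9)$, so that $\rho(\bar p)=\psi(\bar p)$. While $c_1=0$,
\[ \frac{d\rho}{dp}=c_2+c_3-9=-\frac{\rho+b}{p}, \]
so $p(\rho+b)$ is constant. Agent 1 starts to buy when $\rho$ falls to $b$. Therefore
\[ p_1(b)=\bar p\,\frac{\psi(\bar p)+b}{2b}. \]

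We differentiate from the left at $b=1$, where $\partial\psi/\partial b=1-\ln p$. The expression for $p(z_3-8)$ has partial derivative $\int_0^6(t-1)\,dt=12$ in $b$, since the terms coming from $p_3$ cancel. It has partial derivative $-2$ in $\ln p$. So $d\ln\bar p/db=6$ and $d\psi(\bar p)/db=(1-6)-6=-11$. Hence
\[ \frac{d\ln p_1}{db}=6+\frac{-11+1}{3}-1=\frac53>0 . \]
So $p_1(b)<p_1(1)$ for some $b<1$. Let agent 1 have budget 1 and a value strictly between these two prices, with $v$ outside the hyperplanes of Theorem~\ref{thm:div}. He gets utility zero by reporting his true budget, and positive utility by reporting $b$. \qed

\end{document}
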